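\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Greedy Codes for DNA Storage with Short Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the number of bits that can be reliably stored in a pool of short DNA molecules that is read by random sampling. Shomorony and Heckel (2022) conjectured the scaling of this number. Its achievability for all short molecule lengths was proved by Tamir, Weinberger and Guill\'en i F\`abregas (2025), and again, with a low-complexity code, by Su, Wang and Guruswami (2026). We give a simpler proof. The codewords are count vectors chosen greedily to be far apart in $\ell_1$ distance. A geometric series bounds the size of the codebook, and the variance of a binomial random variable bounds the error probability. We also show that the same construction comes within a constant number of bits per molecule type of the conjectured value, with an error probability that is exponentially small in the number of types.
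\end{abstract}

\section{Introduction}

A DNA storage system keeps its data in many molecules that are mixed together and cannot be addressed individually. The \emph{shuffling-sampling channel} \cite{SH} is a standard model for such a system. A message is written as an unordered pool of $M$ molecules, each a string of length $L=\beta\log M$ over an alphabet $\calA$. The reader draws $K$ molecules from the pool, uniformly and with replacement, and in the error-free model it learns the content of each one exactly.

When $\beta<\frac{1}{\log|\calA|}$, the number $n=M^{\beta\log|\calA|}$ of possible strings, or molecule \emph{types}, is much smaller than $M$. This is the \emph{short molecule regime}, in which the message is carried by the number of copies of each type. Shomorony and Heckel \cite[Conjecture 4]{SH} conjectured that the largest reliable codebook then has log-cardinality asymptotic to
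\begin{equation}\label{eq:conj}
\frac n2\log\frac Mn=\frac{1-\beta\log|\calA|}{2}\cdot M^{\beta\log|\calA|}\log M .
\end{equation}

Gerzon, Shomorony and Weinberger \cite{GSW} proved the converse part. They also proved the direct part for $\beta>\frac{1}{2\log|\calA|}$, using Feinstein's bound and a reduction to a Poisson channel. Tamir, Weinberger and Guill\'en i F\`abregas \cite[Theorem 1]{TWG} obtained the direct part in the whole regime by analyzing a random code drawn from a Dirichlet distribution. Su, Wang and Guruswami \cite[Theorem 1]{SWG} then reached \eqref{eq:conj} with a low-complexity scheme that combines quantized frequencies, Reed--Solomon codes and Poisson resampling. Theirs is the simplest earlier proof that we know of.

Our main contribution is a shorter and more elementary proof of \cite[Theorem 1]{TWG}. The idea is to bound only the \emph{total} error in the $n$ estimated counts, which is of order at most $\sqrt{nM}$ for every pool. There are roughly $(M/n)^n$ pools, and at most roughly $(M/n)^{n/2}$ of them lie within that distance of a given one. A greedy choice therefore leaves roughly $(M/n)^{n/2}$ distinguishable pools, which is \eqref{eq:conj}. As a second result, we show that the same construction can be tuned to miss \eqref{eq:conj} by only $O(n)$, with error probability at most $e^{-n/2}$.

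The tools are classical, and what we add is the observation that they suffice for this problem. The greedy selection is Gilbert's \cite{Gilbert}. Sets of count vectors that are separated in $\ell_1$ distance have been studied as multiset codes; see Kova\v{c}evi\'c and Tan \cite{KT}. Our estimates of the $\ell_1$ error of an empirical distribution are folklore in distribution learning \cite{Canonne}. Grids and packings in the probability simplex have been used for permutation channels with a fixed alphabet \cite{Makur,FLLJ}. For the multinomial channel with real-valued inputs, a packing argument of Tang gives a lower bound on the maximal mutual information with the same leading term as \eqref{eq:conj}; see \cite[Eq.~(7)]{BFBD}. Short molecules with sequencing errors, which we do not consider, are treated in \cite{SWG,GSW2,TWG2}.

Section \ref{sec:model} sets up the model. Section \ref{sec:greedy} describes the code, states the main theorem, and compares its proof with the earlier ones. Section \ref{sec:exp} states the refinement. The two proofs are given in Sections \ref{sec:proof1} and \ref{sec:proof2}, and Section \ref{sec:summary} concludes.

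\section{Notation and Problem Formulation}\label{sec:model}

\subsection{Notation}
Logarithms are natural. For $\bz\in\mathbb{R}^n$ we write $\|\bz\|_1=\sum_{i=1}^n|z_i|$, and \emph{distance} always means $\ell_1$ distance. Probability, expectation and variance are written $\Prob$, $\E$ and $\Var$.

\subsection{Problem Formulation}
Fix a finite alphabet $\calA$ with $|\calA|\ge2$, a length parameter $\beta\in(0,\frac{1}{\log|\calA|})$, and a \emph{coverage depth} $\xi>0$. There are $n=|\calA|^L=M^{\beta\log|\calA|}$ molecule types, and the reader takes $K=\xi M$ samples.\footnote{As in \cite{TWG}, we do not track the rounding of $L$ and $K$. The bounds \eqref{eq:pools}--\eqref{eq:error} below hold for all positive integers $n$, $M$ and $K$, with $\xi=K/M$.} We identify a pool of $M$ molecules with its count vector, which is an element of
\begin{equation}
\calX_M=\left\{\bx\in\Z_{\ge0}^n:~\sum_{i=1}^n x_i=M\right\}.
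\end{equation}
A codebook is a subset $\calC_M\subseteq\calX_M$. When $\bx$ is stored, the $K$ samples are independent, and each has type $i$ with probability $x_i/M$. Let $U_i$ be the number of samples of type $i$, and let $\bU=(U_1,\ldots,U_n)$. Each $U_i$ is binomial with parameters $K$ and $x_i/M$, so
\begin{equation}\label{eq:moments}
\E[U_i]=\xi x_i,\qquad \Var[U_i]\le\xi x_i .
\end{equation}
The error probability of a decoder $\hat{\bx}(\cdot)$ is
\begin{equation}
\varepsilon_M=\max_{\bx\in\calC_M}\Prob\left[\hat{\bx}(\bU)\ne\bx~\middle|~\bx\text{ is stored}\right].
\end{equation}
The formulation in \cite{TWG} allows pools of at most $M$ molecules and averages the error probability over the messages. We require exactly $M$ molecules and take the worst message, so our results hold in that formulation as well.

\section{Greedy Coding}\label{sec:greedy}

The code has one parameter, a real number $d\ge n$. Let
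\begin{equation}\label{eq:N}
N=\frac{(M/n)^{n-1}}{(9d/n)^n}=\frac nM\left(\frac{M}{9d}\right)^n .
\end{equation}
Scan $\calX_M$ in any fixed order, and keep a vector whenever its distance from every vector kept so far exceeds $d$. Stop as soon as $\lceil N\rceil$ vectors have been kept; we will see that this always happens. These vectors form $\calC_M$. The decoder outputs a codeword nearest to $\bU/\xi$, breaking ties arbitrarily.

In Section \ref{sec:proof1} we use this code to prove the main theorem of \cite{TWG}.

\begin{theorem}\label{thm:main}
For every $\beta\in(0,\frac{1}{\log|\calA|})$ and every $\xi>0$, the error-free shuffling-sampling channel admits codes $\{\calC_M\}$ with $\varepsilon_M\to0$ and
\begin{equation}\label{eq:main}
\lim_{M\to\infty}\frac{\log|\calC_M|}{M^{\beta\log|\calA|}\log M}=\frac{1-\beta\log|\calA|}{2}.
\end{equation}
\end{theorem}

The proof uses no property of the channel other than \eqref{eq:moments}. In particular, it needs neither the joint law of the counts nor any estimate of their tails.

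\subsection{Comparison with \cite{TWG} and \cite{SWG}}

In \cite{TWG}, the codewords are drawn from a Dirichlet distribution and rounded to integer counts, and the maximum likelihood decoder is analyzed by a union bound over codewords. The pairwise error probability is bounded using the product moments of the Dirichlet distribution, a correction for the rounding, two Stirling-type estimates of the gamma function, and a comparison of the Kullback--Leibler and $\chi^2$ divergences. Markov's inequality is then applied to the $\chi^2$ divergence between the samples and the stored pool. Our error analysis is a second moment bound of the same kind as this last step. Once the codewords are separated in a metric, the preceding steps can be replaced by a count of the integer points in a ball.

In \cite[Sec.~IV]{SWG}, each frequency is restricted to a grid and represents one symbol of a Reed--Solomon codeword, with one type absorbing the remaining mass. A second Reed--Solomon code is added when the grid has fewer than $n$ levels. The decoder uses a coupling with a Poisson point process to make the counts independent, up to a small failure probability. A Poisson tail bound then controls each symbol, and a Chernoff bound controls the number of wrong symbols. Our proof has no grid, algebraic code, coupling or tail bound.

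An informal calculation for rounding without an outer code also appears in \cite[Sec.~III]{SWG}. A rigorous version of it would still need a grid, an exponential tail bound and a union bound over the types, because all the counts must be rounded correctly at once. Our decoder succeeds whenever the sum of the errors is small, however they are spread among the types, and this is why variances are enough.

Like the random code of \cite{TWG}, the greedy code relies on exhaustive search. Theorem \ref{thm:main} makes no claim about complexity, and we do not recover the efficient encoding and decoding of \cite{SWG}.

\section{Exponentially Small Error Probability}\label{sec:exp}

The proof of Theorem \ref{thm:main} gives an error probability of at most $4/(\xi\log^2M)$. One standard concentration inequality shows that the greedy code does much better. The following result is proved in Section \ref{sec:proof2} and is not needed for Theorem \ref{thm:main}.

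\begin{theorem}\label{thm:exp}
Let $M\ge\xi n$ and $\lambda\ge4$, where $\lambda$ may depend on $M$. The greedy code with $d=\lambda\sqrt{nM/\xi}$ satisfies
\begin{align}
\log|\calC_M|&\ge\frac n2\log\frac{\xi M}{n}-n\log(9\lambda)-\log\frac Mn, \label{eq:size2}\\
\varepsilon_M&\le\exp\left\{-\frac{\lambda^2n}{32}\right\}. \label{eq:error2}
\end{align}
\end{theorem}

For $\lambda=4$, the log-cardinality falls short of \eqref{eq:conj} by at most $O(n)$, and $\varepsilon_M\le e^{-n/2}$. A gap of order $O(n)$, with a better constant, was obtained in \cite{GSW} for $\beta>\frac{1}{2\log|\calA|}$; Theorem \ref{thm:exp} gives it throughout the short molecule regime. For $\lambda=n^{\delta}$ with a small fixed $\delta>0$, the error probability is at most $\exp\{-n^{1+2\delta}/32\}$ for large $M$, which is the order of decay obtained in \cite[Sec.~IV]{SWG}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

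\subsection{Size of the codebook}
Every choice of $x_1,\ldots,x_{n-1}\in\{0,1,\ldots,\lfloor M/n\rfloor\}$ extends to a vector in $\calX_M$, so
\begin{equation}\label{eq:pools}
|\calX_M|\ge(M/n)^{n-1}.
\end{equation}
If $\|\bz\|_1\le d$, then $e^{n-n\|\bz\|_1/d}\ge1$. Hence the number of integer vectors within distance $d$ of a given integer vector is at most
\begin{equation}\label{eq:ball}
\sum_{\bz\in\Z^n}e^{n-n\|\bz\|_1/d}
=e^n\left(1+\frac{2}{e^{n/d}-1}\right)^n
\le e^n\left(1+\frac{2d}{n}\right)^n
\le\left(\frac{9d}{n}\right)^n,
\end{equation}
where we summed a geometric series in each coordinate, and then used $e^t-1\ge t$, $d\ge n$ and $3e<9$. By \eqref{eq:N}, \eqref{eq:pools} and \eqref{eq:ball}, fewer than $N$ such balls cannot cover $\calX_M$. Every scanned vector lies within distance $d$ of a kept one, so the scan cannot end with fewer than $N$ vectors kept. Thus $|\calC_M|=\lceil N\rceil$.

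\subsection{Probability of error}
Suppose that $\bx$ is stored, and let $D=\|\bU/\xi-\bx\|_1$. The Cauchy--Schwarz inequality and \eqref{eq:moments} give
\begin{equation}\label{eq:noise}
\E[D^2]\le n\sum_{i=1}^n\frac{\Var[U_i]}{\xi^2}\le n\sum_{i=1}^n\frac{x_i}{\xi}=\frac{nM}{\xi}.
\end{equation}
All other codewords are at distance more than $d$ from $\bx$, so by the triangle inequality the decoder is correct whenever $D\le d/2$. Markov's inequality for $D^2$ yields
\begin{equation}\label{eq:error}
\varepsilon_M\le\frac{4nM}{\xi d^2}.
\end{equation}

\subsection{Choice of the distance}
Take $d=\sqrt{nM}\log M$, which is at least $n$ for $M\ge3$. Then \eqref{eq:error} gives $\varepsilon_M\le4/(\xi\log^2M)\to0$, and \eqref{eq:N} gives
\begin{equation}
\log N=\frac n2\log\frac Mn-n\log(9\log M)-\log\frac Mn .
\end{equation}
The first term is \eqref{eq:conj}. The other two are $o(n\log M)$, since $n\to\infty$. As $|\calC_M|=\lceil N\rceil$, this proves \eqref{eq:main}. \qed

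\section{Proof of Theorem \ref{thm:exp}}\label{sec:proof2}

We use the bounded differences inequality \cite{McD}.

\begin{lemma}[McDiarmid]\label{lem:mcd}
Let $Y_1,\ldots,Y_K$ be independent random variables with values in a finite set. Let $D=f(Y_1,\ldots,Y_K)$, where changing any one argument changes the real-valued function $f$ by at most $c$. Then, for every $u>0$,
\begin{equation}
\Prob\left[D\ge\E[D]+u\right]\le\exp\left\{-\frac{2u^2}{Kc^2}\right\}.
\end{equation}
\end{lemma}

The assumption $M\ge\xi n$ ensures that $d\ge n$. Hence $|\calC_M|=\lceil N\rceil$, and substituting the value of $d$ in \eqref{eq:N} gives \eqref{eq:size2}.

Next, fix the stored codeword and let $D$ be as in Section \ref{sec:proof1}. By \eqref{eq:noise}, $\E[D]\le\sqrt{nM/\xi}=d/\lambda\le d/4$. Changing one sample changes at most two entries of $\bU$, each by one, and so changes $D$ by at most $2/\xi$. Therefore
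\begin{equation}
\Prob[D>d/2]\le\exp\left\{-\frac{2(d/4)^2}{K(2/\xi)^2}\right\}=\exp\left\{-\frac{\lambda^2n}{32}\right\},
\end{equation}
where the inequality is Lemma \ref{lem:mcd} with $u=d/4$, and the equality uses $K=\xi M$ and $d^2=\lambda^2nM/\xi$. The decoder is correct when $D\le d/2$, so \eqref{eq:error2} follows. \qed

\section{Summary and Future Work}\label{sec:summary}

The direct part of the conjecture of Shomorony and Heckel follows, for every short molecule length and every coverage depth, from greedy packing and the first two moments of the sample counts. The same construction falls short of the conjectured log-cardinality by at most $O(n)$ with an exponentially small error probability. We have not optimized the constant in this term. Determining it would probably require a distance that reflects the smaller variance of the rare types. It would also be interesting to know whether an equally short packing argument gives the optimal scaling when sequencing is noisy.

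\end{document}
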